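\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip,hyperref}
\usepackage[T1]{fontenc}

\newcommand{\s}[1]{{\mathcal #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vd}[1]{\frac{\delta #1}{\delta m}}
\newcommand{\ip}[2]{\left\langle #1,#2 \right\rangle}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\step}[1]{\textbf{Step #1:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Cournot Master Equation with Absorption]{A Short Proof of Well-posedness for the Cournot Master Equation with Absorption}
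\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Graber and Sircar on the master equation for a Cournot mean field game of controls with absorption. One argument covers both weak interaction and linear demand. The forward-backward system is written as a single integral equation, which for large discount rates is solved by contraction in dilation invariant norms. The derivative with respect to the measure is then a Neumann series. We also show that two boundary conditions, left implicit in the original uniqueness statement, cannot be omitted.
\end{abstract}

\keywords{mean field games, master equation, exhaustible resources}
\maketitle
\tableofcontents

\section{Introduction}

Harris, Howison and Sircar \cite{HHS} studied a differential game in which finitely many firms compete in quantities while extracting a resource that eventually runs out. Chan and Sircar \cite{CS1,CS2} passed to a continuum of firms. The result is a mean field game in which players interact through their controls and leave when their reserves reach zero. Its forward-backward system is analyzed in \cite{GB,GM,GIN,GL}.

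Graber and Sircar \cite{GS} constructed a classical solution of the corresponding master equation when the discount rate is large and either the interaction is weak or the price is linear. They follow the program of \cite{CDLL}, using finite horizon approximations, the Leray--Schauder theorem, energy estimates, and H\"older estimates in time for the surviving mass. We know of no other proof. Later work treats absorption with monotone interaction through the state \cite{DGR}, and monotone games of controls without absorption \cite{JM,LLMS}.

Here we prove the theorem of \cite{GS} without any of the tools just listed. All of the regularity comes from one estimate on the heat semigroup, Lemma \ref{lem:heat}. The remainder of this section recalls the model, states the theorem, and outlines the proof. Numbered references to \cite{GS} are to its arXiv version.

\subsection{Description of the model}
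Reserves lie in $\s{D}=(0,\infty)$. A firm producing at rate $q\ge0$ sees its reserves evolve by $d\xi=-q\,dt+\sigma\,dW$ until they hit zero. It sells at the price $P(\epsilon Q+q)$, where $Q$ is the aggregate production, and it discounts profits at the rate $r$. We write $\nu=\sigma^2/2>0$. The hypotheses are those of \cite{GS}.

\begin{assumption}\label{as:P}
The price $P$ is continuous on $[0,\infty)$ and locally of class $C^{4,1}$ on $(0,\infty)$. It satisfies $P'<0$, $\limsup_{q\to0+}P'(q)<0$, and $P(\eta)=0$ for some $\eta>0$.
\end{assumption}

\begin{assumption}[Relative prudence]\label{as:rho}
Let $\rho(q)=-qP''(q)/P'(q)$. The number $\epsilon^*>0$ satisfies
\[
\bar\rho:=\sup_{q>0}\rho(q)<\frac{2+\epsilon^*}{1+\epsilon^*}.
\]
\end{assumption}

The Hamiltonian is $H(\epsilon,Q,a)=h(\epsilon Q,a)$, where
\begin{equation}\label{eq:h}
h(z,a)=\sup_{q\ge0}\,q\,\big(P(z+q)-a\big).
\end{equation}
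The optimal quantity is $q(z,a)=-h_a(z,a)$. With $K=\vd{U}$, the master equation reads
\begin{multline}\label{eq:master}
\nu U_{xx}(m,x)+h\big(\epsilon Q^*,U_x(m,x)\big)-rU(m,x)\\
+\int_{\s D}\Big(\nu K_{yy}(m,x,y)-q\big(\epsilon Q^*,U_x(m,y)\big)K_y(m,x,y)\Big)\,dm(y)=0,
\end{multline}
where $Q^*\geq 0$ is determined by the market clearing condition
\begin{equation}\label{eq:clearing}
Q^*=\int_{\s D}q\big(\epsilon Q^*,U_x(m,y)\big)\,dm(y).
\end{equation}

\subsection{Derivative on a space of measures}
Let $\s P$ be the set of sub-probability measures on $\s D$, with the topology of narrow convergence. Fix $\alpha\in(0,1)$ and put
\[
\s M^{2+\alpha}=\Big\{m\in\s P:\int_{\s D} y^{-2-\alpha}\,dm(y)<\infty\Big\}.
\]

\begin{definition}\label{def:derivative}
A function $F$ on $\s M^{2+\alpha}$ (or on $\s P$) is continuously differentiable if there is a continuous function $\vd F(m,y)$, bounded in $y$ for each $m$, such that for all $m,\hat m$,
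\[
\lim_{\theta\to0+}\frac{F(m+\theta(\hat m-m))-F(m)}{\theta}=\int_{\s D}\vd F(m,y)\,d(\hat m-m)(y).
\]
\end{definition}

The choices $\hat m=\delta_y$ and $\hat m=0$ show that the derivative is unique.

\subsection{Statement of the main result}

\begin{definition}\label{def:solution}
A function $U:\s M^{2+\alpha}\times[0,\infty)\to\R$ is a classical solution of the master equation if
\begin{enumerate}
\item $U(m,\cdot)$ is continuous and $U(m,0)=0$;
\item $U$ is continuously differentiable in $m$, both $U$ and $\vd U$ are of class $C^2$ in $x>0$, and $U_x\ge0$;
\item \eqref{eq:master}--\eqref{eq:clearing} hold for all $m\in\s M^{2+\alpha}$ and $x>0$.
\end{enumerate}
\end{definition}

The sign condition is present because \cite{GS} defines $H$ for $a\ge 0$. Let $\psi(x)=1-e^{-x}$, and let $Y$ (called $Y_{3+\alpha}$ in \cite{GS}) be the Banach space of functions with $\phi(0)=0$ and
\[
\|\phi\|_Y=\sum_{j=0}^2\|\psi^j\phi\|_{C^{j+1+\alpha}([0,\infty))}<\infty .
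\]
Uniqueness is asserted in \cite{GS} under the condition
\begin{equation}\label{eq:estimate}
\Big\|\partial_y^j\vd U(m,\cdot,y)\Big\|_Y\le C\max\{y^{-\alpha-j},1\},\qquad j=0,1,2.
\end{equation}
The boundary conditions at $x=\infty$ and at $y=0$ are
\begin{equation}\label{eq:bc}
U(m,\cdot)\text{ is bounded for each }m,\qquad \lim_{y\to0}\ \sup_{m,x}\Big|\vd U(m,x,y)\Big|=0 .
\end{equation}

\begin{theorem}\label{thm:main}
Under Assumptions \ref{as:P} and \ref{as:rho} there exists $r^*=r^*(P,\sigma,\epsilon^*)$ with the following property. For all $r\ge r^*$ and $0\le\epsilon\le\epsilon^*$, the master equation has exactly one classical solution satisfying \eqref{eq:estimate} and \eqref{eq:bc}.
\end{theorem}

This contains both cases of \cite[Theorem 1.5]{GS}. The prudence hypothesis there gives $\bar\rho<2$, so every small $\epsilon^*$ is admissible, which is the first case. If $P(q)=1-q$, then $\bar\rho=0$ and we may take $\epsilon^*=2$. This is the second case, with one $r^*$ for all $\epsilon\le 2$. For nonlinear prices, too, $\epsilon$ need be no smaller than the prudence hypothesis already requires.

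\begin{remark}
We have written out two conventions that appear in the proofs of \cite{GS} but not in its statement.

(a) The total mass is at most one. This is assumed in \cite[Lemma 4.4]{GS}, which defines $Q^*$, and in the estimates that follow it. Multiplying $m$ by $\Lambda$ has the same effect as multiplying $\epsilon$ by $\Lambda$. Both cases therefore hold for masses up to any given $\Lambda$, with thresholds depending on $\Lambda$. Uniformity in $\Lambda$ is proved neither in \cite{GS} nor here.

(b) The uniqueness argument of \cite{GS} relies on \eqref{eq:bc}: it invokes uniqueness of \emph{bounded} solutions of the forward-backward system, and it integrates by parts in $y$ with no boundary term. If either half of \eqref{eq:bc} is dropped, uniqueness is false; see Section \ref{sec:examples}. The second half says that exhausted firms do not affect the market. A boundary condition of this kind is imposed in \cite{DGR}; see also \cite{CJS}.
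\end{remark}

\subsection{Structure of the proof}
As in \cite{CDLL,GS}, we set $U(m_0,x)=u(0,x)$, where
\begin{equation}\label{eq:mfg}
\begin{cases}
u_t+\nu u_{xx}+h(z,u_x)-ru=0, & u|_{x=0}=0,\\
m_t-\nu m_{xx}-\big(q(z,u_x)m\big)_x=0, & m|_{x=0}=0,\quad m(0)=m_0,\\
z(t)=\epsilon\int_{\s D} q(z(t),u_x(t,\cdot))\,dm(t).
\end{cases}
\end{equation}
We solve the third equation for $z$ and apply Duhamel's formula to the other two. The pair $v=(u_x,m)$ then satisfies an equation $v=Jm_0+\s GN(v)$, with $J$ and $\s G$ linear. The proof rests on two observations.
\begin{enumerate}
\item On paths that may grow like $e^{rt/2}$, the operator $\s G$ has norm $O(r^{-1/2})$. The large discount thus solves the equation and its linearization, and no monotonicity is needed.
\item This remains true if $u_x$ is measured in the space $X_2$ of functions with two bounded derivatives along $x\partial_x$, and $m$ in the dual of $X_2$. This space carries no boundary condition, so no compatibility conditions arise. Its dual contains $\partial_y^j\delta_y$ with norm $O(y^{-j})$, which gives \eqref{eq:estimate}.
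\end{enumerate}

Several of these ideas have antecedents. A contraction argument for small $\epsilon$ is suggested, but not pursued, in \cite[Section 4]{GS}. Duhamel formulations of mean field games are used in \cite{Amb}. Large discounts are studied in \cite{BC,GMR} and yield uniqueness in \cite{CC}. Our integral equation is of Lyapunov--Perron type, and the use of two exponential weights to differentiate it comes from invariant manifold theory \cite{VvG}. The space $X_2$ is a dilation invariant variant of a space in \cite[Section 5.1]{GS}, and the field $x\partial_x$ is standard in boundary regularity \cite[Section 18.3]{Hor}.

Section \ref{sec:prelim} contains the heat estimate and Section \ref{sec:fp} the facts we need on the Fokker--Planck equation. We solve \eqref{eq:mfg} in Section \ref{sec:fb}, differentiate the solution in Section \ref{sec:lin}, and prove Theorem \ref{thm:main} in Section \ref{sec:master}. No result of \cite{GS} is used. We take for granted It\^o's formula, Girsanov's theorem, and Duhamel's formula and the maximum principle for bounded classical solutions of linear equations.

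\section{Preliminaries}\label{sec:prelim}

\subsection{Function spaces}
Let $\Theta=x\partial_x$. For $k\in\{0,2\}$, let $X_k$ be the Banach space of $f\in C^k(\s D)$ with
\[
\|f\|_k=\sum_{j=0}^k\sup_{\s D}|\Theta^jf|<\infty .
\]
Multiplication is a bounded bilinear operation on $X_k$, and $|f^{(j)}(x)|\le x^{-j}\|f\|_2$ for $j\le2$.

Let $g_t(x)=(4\pi\nu t)^{-1/2}e^{-x^2/4\nu t}$. The Dirichlet heat semigroup is $S_tf=g_t*f$, where $f$ is extended to $\R$ as an odd function.

\begin{lemma}\label{lem:heat}
For $t>0$, $k\in\{0,2\}$ and $i=0,1,2,\dots$,
\begin{equation}\label{eq:heat}
\|\partial_x^iS_tf\|_k\le C_i\,t^{-i/2}\|f\|_k,\qquad \|S_tf\|_Y\le C_\alpha\big(1+t^{-(1+\alpha)/2}\big)\|f\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma$ be a Schwartz function, and suppose $f$ and $\Theta f$ are bounded. Then $xf$ is Lipschitz on $\R$ with derivative $f+\Theta f$. Differentiating $x(\gamma*f)=(x\gamma)*f+\gamma*(xf)$ gives
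\[
\Theta(\gamma*f)=(x\gamma)'*f+\gamma*\Theta f .
\]
The operation $\gamma\mapsto(x\gamma)'$ commutes with dilations. Applied at most twice to $\partial_x^ig_t$, it therefore gives functions whose $L^1$ norms are constant multiples of $t^{-i/2}$. This proves the first estimate.

Now let $\phi=S_tf$, $j\le 2$ and $i\in\{1,2\}$. Expand a derivative of $\psi^j\phi$ of order at most $j+i$ by the Leibniz rule. A derivative $\phi^{(i+l)}$ with $l\ge1$ occurs only for $l\le j$, and its coefficient is $O(\psi^l)=O(x^l)$. Hence
\[
\|\psi^j\phi\|_{C^{j+i}}\le C\sum_{n\le i}\|\phi^{(n)}\|_2\le C(1+t^{-i/2})\|f\|_2 .
\]
Interpolation between $i=1$ and $i=2$ gives the second estimate.
\end{proof}

Since $\partial_tS_t=\nu\partial_x^2S_t$ and $S_{t+s}=S_tS_s$, the operators in \eqref{eq:heat} are norm continuous in $t>0$.

\subsection{Norms on the space of measures}
We regard finite measures as elements of the dual $X_k^*$, with norm $\|\cdot\|_{-k}$. Thus $\|\cdot\|_{-0}$ is the total variation, and it dominates $\|\cdot\|_{-2}$.

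The norm $\|\cdot\|_{-2}$ makes $\s P$ a complete metric space and induces the narrow topology. To see this, note that in the variable $\log x$ the space $X_2$ is $C_b^2(\R)$. Let $\beta$ be the dual bounded Lipschitz distance in that variable. Mollifying test functions at scale $\vartheta\in(0,1]$ gives
\[
\|m-\hat m\|_{-2}\le\beta(m,\hat m)\le 2\vartheta+C\vartheta^{-1}\|m-\hat m\|_{-2}.
\]
On the probability measures over a complete separable metric space, $\beta$ is complete and metrizes narrow convergence \cite[Theorem 11.3.3 and Corollary 11.5.5]{Dud}. The same follows for $\s P$ by placing the missing mass at an additional isolated point.

\subsection{Duhamel operators}
For a Banach space $E$, let $L^p_\lambda(E)$ be the space of measurable paths with
\[
|f|_{p,\lambda}=\|e^{-\lambda t}f\|_{L^p(0,\infty;E)}<\infty .
\]
Define the backward and forward operators
\[
\s Bf(t)=\int_0^\infty e^{-rs}S_sf(t+s)\,ds,\qquad \s F\mu(t)=-\int_0^t(\partial_xS_{t-s})^*\mu(s)\,ds .
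\]

\begin{lemma}\label{lem:duhamel}
Let $k\in\{0,2\}$ and $1\le p\le\infty$.
\begin{enumerate}
\item For $\lambda>0$, the norm of $\s F$ on $L^p_\lambda(X_k^*)$ is at most $C\lambda^{-1/2}$.
\item For $0\le\lambda<r$, the norm of $\partial_x\s B$ on $L^p_\lambda(X_k)$ is at most $C(r-\lambda)^{-1/2}$.
\item If $p>2/(1-\alpha)$, then $f\mapsto\s Bf(0)$ is bounded from $L^p_{r/2}(X_2)$ to $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two claims follow from \eqref{eq:heat}, Young's inequality, and $\int_0^\infty e^{-\lambda s}s^{-1/2}ds=\sqrt{\pi/\lambda}$. The third follows from H\"older's inequality, since $e^{-rs/2}(1+s^{-(1+\alpha)/2})$ belongs to $L^{p'}(0,\infty)$.
\end{proof}

\subsection{Remark on constants}
Until $r^*$ is fixed in Proposition \ref{pr:fixed}, constants $C$ depend only on $P$, $\sigma$ and $\epsilon^*$. Afterwards they may also depend on $r$ and $\alpha$. They never depend on the measure.

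\section{Fokker--Planck equation with absorption}\label{sec:fp}

By a \emph{drift} we mean a function $b\in C([0,\infty);X_0)$ with $0\le b\le\eta$, extended by zero to $x\le0$. Let $\xi$ solve $d\xi=-b(t,\xi)\,dt+\sigma\,dW$ with $\xi_0=y>0$, and let $\tau$ be its hitting time of $0$. By Girsanov's theorem, $\xi$ exists and is unique in law, and on bounded time intervals its law is equivalent to that of $y+\sigma W$. In particular, $\tau$ has no finite atoms and $\xi_t$ has a density for $t>0$. The \emph{flow} from $m_0\in\s P$ with drift $b$ is the path in $\s P$ given by
\[
\ip f{m(t)}=\int_{\s D}\E_y\big[f(\xi_t);\,t<\tau\big]\,dm_0(y).
\]
It is narrowly continuous. We write $\ell(t)=\ip1{m_0-m(t)}$ for the absorbed mass.

\begin{lemma}\label{lem:fp}
The flow has the following properties.
\begin{enumerate}
\item It is continuous in $L^1$ for $t>0$, and also at $t=0$ if $m_0$ has a density. Moreover,
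\begin{equation}\label{eq:fp}
m(t)=S_t^*m_0+\s F(bm)(t).
\end{equation}
\item For $f\in W^{2,\infty}(\s D)$ and $0\le s\le t$,
\begin{equation}\label{eq:ito}
\ip f{m(t)-m(s)}=\int_s^t\ip{\nu f''-b(t')f'}{m(t')}dt'-f(0)\big(\ell(t)-\ell(s)\big).
\end{equation}
\item Let $\hat m$ be the flow from $m_0$ with drift $\hat b$, and suppose $b,\hat b$ are bounded and continuous in $X_k$. If $\lambda^{1/2}> C\sup_t\|b(t)\|_k$, then in the norms of $X_k^*$ and $X_k$,
\[
|m-\hat m|_{\infty,\lambda}\le C\lambda^{-1/2}|b-\hat b|_{\infty,\lambda}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $f\in X_0$, apply It\^o's formula to $(S_{t-s}f)(\xi_s)$ up to time $t'\wedge\tau$ and let $t'\uparrow t$. This gives \eqref{eq:fp} tested against $f$. The term $\s F(bm)$ is continuous in total variation, because $\partial_xS_t$ is norm continuous on $X_0$ for $t>0$ and is $O(t^{-1/2})$. The continuity of $S_t^*m_0$ is standard, so (1) follows.

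For smooth $f$, \eqref{eq:ito} is It\^o's formula for $f(\xi_{t\wedge\tau})$. It extends to $W^{2,\infty}$ by mollification, since $m(t')$ has a density for $t'>0$.

For (3), apply Lemma \ref{lem:duhamel}(1) to $m-\hat m=\s F(b(m-\hat m))+\s F((b-\hat b)\hat m)$ and absorb the first term.
\end{proof}

\begin{lemma}\label{lem:generator}
Suppose $I=\int(1+y^{-2})\,dm_0<\infty$. Then $\|m(t)-m_0\|_{-2}\le CIt$, and
\[
\lim_{t\to0+}\frac1t\ip f{m(t)-m_0}=\ip{\nu f''-b(0)f'}{m_0}\qquad\text{for all }f\in X_2 .
\]
\end{lemma}

\begin{proof}
By linearity and dominated convergence it suffices to treat $m_0=\delta_y$. Take a smooth $\chi$ with values in $[0,1]$, equal to $0$ on $[0,y/4]$ and to $1$ on $[y/2,\infty)$, with $|\chi^{(j)}|\le Cy^{-j}$. Then $|(\chi f)^{(j)}|\le Cy^{-j}\|f\|_2$ for $j\le2$. By \eqref{eq:ito}, the quotient
\[
t^{-1}\big(\ip{\chi f}{m(t)}-f(y)\big)
\]
is bounded by $C(1+y^{-2})\|f\|_2$ and tends to $\nu f''(y)-b(0,y)f'(y)$. The remaining term satisfies
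\[
t^{-1}|\ip{(1-\chi)f}{m(t)}|\le\|f\|_0\;t^{-1}\big(1-\ip\chi{m(t)}\big).
\]
By the case $f=1$ of what we have just shown, it obeys the same bound and tends to zero.
\end{proof}

\section{Forward-backward system}\label{sec:fb}

\subsection{The Hamiltonian}
The computations in the next lemma follow \cite[Section 4.1]{GS}. Set
\[
\bar z=\frac{\epsilon^*\eta}{1+\epsilon^*},\qquad \rho_*=\max\{\bar\rho,1\},\qquad c=1-\epsilon^*\,\frac{\rho_*-1}{2-\rho_*}.
\]
Assumption \ref{as:rho} gives $\rho_*<2$ and $c>0$. Fix $a_0$ with $0<a_0<\min\{P(\bar z),(\eta-\bar z)|P'(\eta)|\}$.

\begin{lemma}[Optimal quantity]\label{lem:H}
On $[0,\bar z]\times[-a_0,\infty)$ the supremum in \eqref{eq:h} is attained at a unique point $q(z,a)\in[0,\eta-z]$. On this set $q$ and $h$ are bounded and Lipschitz, $h_a=-q$, and $q_z\le(\rho_*-1)/(2-\rho_*)$. On the rectangle $R=[0,\bar z]\times[-a_0,a_0]$ they are of class $C^{3,1}$, with $q>0$ and $h_z<0$.
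\end{lemma}

\begin{proof}
Put $\kappa=2-\frac{q}{z+q}\rho(z+q)\ge2-\rho_*$. As a function of $q$, the profit in \eqref{eq:h} has second derivative $\kappa P'(z+q)<0$. Its slope is $P(z)-a$ at $q=0$ and $(\eta-z)P'(\eta)-a<0$ at $q=\eta-z$. So the maximizer is unique and lies in $[0,\eta-z]$, and hence it is continuous in $(z,a)$.

If $a\ge P(z)$, then $q=h=0$. If $a<P(z)$, which is the case on $R$, then $q>0$ solves $P(z+q)+qP'(z+q)=a$. There the implicit function theorem shows that $q$ and $h$ are locally $C^{3,1}$, with
\[
q_z=\frac1\kappa-1,\qquad q_a=\frac1{\kappa P'(z+q)},\qquad h_a=-q,\qquad h_z=qP'(z+q)=a-P(z+q).
\]
These derivatives are bounded, since $|P'|$ is bounded away from zero on $(0,\eta]$. All the claims follow.
\end{proof}

Let $E_k=X_k\times X_k^*$, and consider the convex sets
\[
\s K_2=\{a\in X_2:\|a\|_2\le a_0\}\times\s P\ \subset\ \s K_0=\{a\in X_0:a\ge-a_0\}\times\s P .
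\]
We say that a map $\Phi$ on a bounded convex subset of a Banach space is $C^{1,1}$ if there is a Lipschitz map $\Phi'$, with values in the bounded linear operators, such that
\[
\|\Phi(w)-\Phi(v)-\Phi'(v)(w-v)\|\le C\|w-v\|^2 .
\]
Such maps are bounded and Lipschitz. The class is closed under composition and under bounded bilinear operations.

\begin{lemma}[Aggregate quantity]\label{lem:N}
For $v=(a,m)\in\s K_0$, the equation $z=\epsilon\ip{q(z,a)}m$ has a unique root $Z(v)\in[0,\bar z]$. If $a\ge0$, it has no other root in $[0,\infty)$. Define
\[
\bh(v)=h(Z(v),a(\cdot)),\qquad\bq(v)=q(Z(v),a(\cdot)),\qquad N(v)=\big(\bh(v),\,\bq(v)m\big).
\]
For $k\in\{0,2\}$, the maps $\bh,\bq:\s K_k\to X_k$ and $N:\s K_k\to E_k$ are bounded and Lipschitz with respect to the norm of $E_k$. For $k=2$ they are $C^{1,1}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:H}, the function $F(z,v)=z-\epsilon\ip{q(z,a)}m$ increases in $z$ with slope at least $c$. Also $F(0,v)\le0$ and $F(\bar z,v)\ge\bar z-\epsilon^*(\eta-\bar z)=0$. So $Z(v)$ exists and is unique, and
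\begin{equation}\label{eq:Z}
c\,|Z(v)-Z(w)|\le|F(Z(w),v)-F(Z(w),w)| .
\end{equation}
This gives the claims for $k=0$. If $a\ge0$, then $q(z,a)\le(\eta-z)_+$ for all $z\ge0$, because larger quantities yield a negative profit. Every root then satisfies $z\le\epsilon^*(\eta-z)_+$, that is, $z\le\bar z$.

Now let $k=2$. For $g\in C^{2,1}(R)$, the formulas
\[
\Theta[g(z,a)]=g_a\Theta a,\qquad\Theta^2[g(z,a)]=g_{aa}(\Theta a)^2+g_a\Theta^2a
\]
show that $(z,a)\mapsto g(z,a(\cdot))$ is Lipschitz from $[0,\bar z]\times\{\|a\|_2\le a_0\}$ to $X_2$. Apply this to the first derivatives of $q$ and $h$. By the fundamental theorem of calculus, $(z,a)\mapsto q(z,a(\cdot))$ and $(z,a)\mapsto h(z,a(\cdot))$ are $C^{1,1}$, and hence so is $F$. By \eqref{eq:Z}, $Z$ is Lipschitz. Expanding $0=F(Z(w),w)-F(Z(v),v)$ now shows that $Z$ is $C^{1,1}$, with $Z'=-F_v/F_z$. The rest follows by composition.
\end{proof}

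In particular, when $U_x(m,\cdot)$ is bounded and nonnegative, \eqref{eq:clearing} has a unique solution, and $\epsilon Q^*=Z(U_x(m,\cdot),m)$.

\subsection{Existence and stability}
Put $J\mu(t)=(0,S_t^*\mu)$ and $\s G(f,\mu)=(\partial_x\s Bf,\s F\mu)$. The integral form of \eqref{eq:mfg}, for $v=(u_x,m)$, is
\begin{equation}\label{eq:fixed}
v=Jm_0+\s GN(v).
\end{equation}
By Lemma \ref{lem:duhamel},
\begin{equation}\label{eq:G}
\|\s G\|\le Cr^{-1/2}\ \text{ on }L^p_\lambda(E_k),\qquad k\in\{0,2\},\quad1\le p\le\infty,\quad r/8\le\lambda\le r/2 .
\end{equation}
We require $r^*$ to be so large that, for $r\ge r^*$, this bound times either Lipschitz constant of $N$, or times $\sup\|N'\|$, is at most $1/2$.

\begin{proposition}\label{pr:fixed}
If $r^*$ is large enough and $r\ge r^*$, then for each $m_0\in\s P$, Equation \eqref{eq:fixed} has a unique solution $v[m_0]\in C([0,\infty);\s K_2)$. Its second component is the flow from $m_0$ with drift $\bq(v[m_0])$. For $k,p,\lambda$ as in \eqref{eq:G}, every $w\in L^p_\lambda(E_k)$ with values in $\s K_k$ satisfies
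\begin{equation}\label{eq:stability}
|w-v[m_0]|_{p,\lambda}\le2\,|w-Jm_0-\s GN(w)|_{p,\lambda}.
\end{equation}
\end{proposition}

\begin{proof}
The set $C([0,\infty);\s K_2)$ is complete in the norm of $L^\infty_{r/2}(E_2)$. Send an element $v$ to the pair consisting of $\partial_x\s B\bh(v)$ and the flow from $m_0$ with drift $\bq(v)$. The first component is continuous in $X_2$ and bounded by $Cr^{-1/2}$, which is at most $a_0$ for large $r$. So the set is mapped into itself. By Lemmas \ref{lem:duhamel}(2), \ref{lem:fp}(3) and \ref{lem:N}, for large $r$ the map has Lipschitz constant $Cr^{-1/2}<1$. Its fixed point solves \eqref{eq:fixed}, by \eqref{eq:fp}.

Since $\s GN$ has Lipschitz constant at most $1/2$, we obtain \eqref{eq:stability}, and with it uniqueness.
\end{proof}

From now on $r\ge r^*$. Given $m_0\in\s P$, write $v[m_0]=(a,m)$ and $u=\s B\bh(v[m_0])$. The \emph{master field} is
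\[
U(m_0,x)=u(0,x).
\]

\begin{proposition}\label{pr:hj}
We have $u(t,\cdot)=U(m(t),\cdot)\in Y$ and $u_x=a\ge0$. The first equation of \eqref{eq:mfg} holds classically on $[0,\infty)\times\s D$, with $z=Z(v[m_0])$.
\end{proposition}

\begin{proof}
Write $v=v[m_0]$. By the semigroup property, $v(t+\cdot)$ solves \eqref{eq:fixed} with initial measure $m(t)$. Uniqueness gives $u(t,\cdot)=U(m(t),\cdot)$. By Lemma \ref{lem:heat}, $u$ is bounded and continuous with values in $Y$, and $u_x=a$ by \eqref{eq:fixed}.

The definition of $\s B$ gives $u_t+\nu a_x+\bh(v)-ru=0$ in distributions, and hence
\[
a_t+\nu a_{xx}-\bq(v)a_x-ra=0 .
\]
Since $a\in C([0,\infty);X_2)$, all terms other than $u_t$ and $a_t$ are continuous on $[0,\infty)\times\s D$. Both equations therefore hold classically.

Finally, $h\ge0$ gives $u\ge0=u(t,0)$, so $a(t,0)\ge0$. The function $a$ is bounded and continuous up to $x=0$. It\^o's formula with drift $\bq(v)$ yields $a(0,y)=\E_y[e^{-r\tau}a(\tau,0);\tau<\infty]\ge0$. The same applies to $v(t+\cdot)$.
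\end{proof}

\section{The linearized system}\label{sec:lin}

Fix a finite $p>2/(1-\alpha)$ and let $\s L=L^p_{r/2}(E_2)$. For $m\in\s P$, the linearization of \eqref{eq:fixed} at $v[m]$ is
\[
w=J\mu+A_mw,\qquad A_mw=\s G\big(N'(v[m])w\big).
\]
By the choice of $r^*$, we have $\|A_m\|\le1/2$ on $\s L$. Lemma \ref{lem:duhamel}(3) then shows that the operators
\[
L_m:\s L\to Y,\qquad L_mw=\s B\Big(\bh'(v[m])\sum_{n\ge0}A_m^nw\Big)(0),
\]
are bounded uniformly in $m$. Our candidate for the derivative of $U$ is
\[
K(m,\cdot,y)=L_mJ\delta_y .
\]

\begin{lemma}\label{lem:K}
For $j=0,1,2$, the derivative $\partial_y^jK(m,\cdot,y)$ exists in $Y$ and is continuous on $\s P\times\s D$. Moreover,
\[
\|\partial_y^jK(m,\cdot,y)\|_Y\le Cy^{-j},\qquad\lim_{y\to0}\ \sup_{m\in\s P}\|K(m,\cdot,y)\|_Y=0 .
\]
\end{lemma}

\begin{proof}
For $t>0$, the map $y\mapsto S_t^*\delta_y=g_t(\cdot-y)-g_t(\cdot+y)$ is smooth with values in $L^1(\s D)\subset X_2^*$, and it tends to zero as $y\to0$. By Lemma \ref{lem:heat},
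\[
|\ip f{\partial_y^jS_t^*\delta_y}|=|(S_tf)^{(j)}(y)|\le Cy^{-j}\|f\|_2
\]
uniformly in $t$. Since $p<\infty$, dominated convergence shows that $y\mapsto J\delta_y$ is $C^2$ with values in $\s L$, that its $j$th derivative is $O(y^{-j})$, and that it tends to zero as $y\to0$. Applying $L_m$ gives every claim except continuity in $m$.

Taking $w=v[\hat m]$ in \eqref{eq:stability}, with the norm $|\cdot|_{\infty,r/8}$, we find
\begin{equation}\label{eq:lip}
\|v[\hat m](t)-v[m](t)\|_{E_2}\le Ce^{rt/8}\|\hat m-m\|_{-2}.
\end{equation}
Thus, as $\hat m\to m$, the bounded operators $N'(v[\hat m](t))$ converge to $N'(v[m](t))$ for every $t$. By dominated convergence, $A_{\hat m}\to A_m$ strongly on $\s L$, and then $L_{\hat m}\to L_m$ strongly. This gives the joint continuity.
\end{proof}

\begin{lemma}\label{lem:taylor}
For all $m,\hat m\in\s P$,
\begin{equation}\label{eq:taylor}
\Big\|U(\hat m,\cdot)-U(m,\cdot)-\int_{\s D}K(m,\cdot,y)\,d(\hat m-m)(y)\Big\|_Y\le C\|\hat m-m\|_{-2}^2 .
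\end{equation}
In particular, $U$ is continuously differentiable and $\vd U=K$.
\end{lemma}

\begin{proof}
Let $d=\|\hat m-m\|_{-2}$, $w=v[\hat m]-v[m]$, and
\[
e=(e_1,e_2)=N(v[\hat m])-N(v[m])-N'(v[m])w .
\]
Lemma \ref{lem:N} and \eqref{eq:lip} give $\|e(t)\|_{E_2}\le Ce^{rt/4}d^2$, so that $\|e\|_{\s L}\le Cd^2$. Subtracting the two copies of \eqref{eq:fixed} gives $(I-A_m)w=J(\hat m-m)+\s Ge$. Therefore
\[
U(\hat m,\cdot)-U(m,\cdot)=\s B\big(\bh'(v[m])w+e_1\big)(0)=L_mJ(\hat m-m)+L_m\s Ge+\s Be_1(0).
\]
The last two terms are $O(d^2)$ in $Y$. The first is the integral in \eqref{eq:taylor}, because $J\mu=\int J\delta_y\,d\mu(y)$ in $\s L$ for every finite measure $\mu$.
\end{proof}

\section{Solution of the master equation}\label{sec:master}

\subsection{Existence}\label{sec:existence}

\begin{proof}[Proof of existence in Theorem \ref{thm:main}]
Proposition \ref{pr:hj} and Lemmas \ref{lem:K} and \ref{lem:taylor} give \eqref{eq:estimate}, \eqref{eq:bc}, and the first two conditions of Definition \ref{def:solution}.

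Let $m_0\in\s M^{2+\alpha}$ and $x>0$. The function $f=K(m_0,x,\cdot)$ belongs to $X_2$ by Lemma \ref{lem:K}. By \eqref{eq:taylor} and Lemma \ref{lem:generator},
\[
u(t,x)-u(0,x)=U(m(t),x)-U(m_0,x)=\ip f{m(t)-m_0}+O(t^2).
\]
Dividing by $t$ and using Lemma \ref{lem:generator} again, we get
\[
u_t(0,x)=\ip{\nu f''-q\big(\epsilon Q^*,U_x(m_0,\cdot)\big)f'}{m_0},
\]
where $Q^*$ solves \eqref{eq:clearing}. Inserting this into the first equation of \eqref{eq:mfg} at $t=0$ gives \eqref{eq:master}.
\end{proof}

\subsection{Uniqueness}
As in \cite{CDLL,GS}, we follow a second solution along its own flow. Some care is needed, because absorbed flows do not preserve $\s M^{2+\alpha}$. Indeed, the density $S_t^*\delta_y$ vanishes only to first order at $0$. (For this reason \cite[Lemmas 3.5 and 3.8]{GS} do not hold with the exponent $2+\alpha$.) We therefore absorb the players at a level $\delta>0$, and control the resulting error by \eqref{eq:stability}.

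\begin{proof}[Proof of uniqueness in Theorem \ref{thm:main}]
Let $V$ be a classical solution satisfying \eqref{eq:estimate} and \eqref{eq:bc}. Constants may now depend on $V$.

\step1 \emph{Reductions.}
For $m,\hat m\in\s M^{2+\alpha}$, Definition \ref{def:derivative} and \eqref{eq:estimate} give
\begin{equation}\label{eq:ftc}
V(\hat m,x)-V(m,x)=\ip f{\hat m-m},\qquad f(y)=\int_0^1\vd V\big(m+\theta(\hat m-m),x,y\big)\,d\theta .
\end{equation}
By \eqref{eq:estimate}, the norm of $f$ in $W^{2,\infty}(\delta,\infty)$ is at most $C_\delta$, and
\begin{equation}\label{eq:Vlip}
\|V(\hat m,\cdot)-V(m,\cdot)\|_Y\le C_\delta\|\hat m-m\|_{-0}\quad\text{if $m,\hat m$ are carried by }(\delta,\infty).
\end{equation}
At the zero measure, \eqref{eq:master} reads $\nu V_{xx}=rV-h(0,V_x)$. The right side is bounded, so $V_x(0,\cdot)$ is bounded. By \eqref{eq:Vlip}, so is $V_x(m,\cdot)$, uniformly over $m$ carried by $(\delta,\infty)$.

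Convolving $m$ with the uniform law on $[\vartheta,2\vartheta]$ changes $V(m,x)$ by at most $C\vartheta\int(1+y^{-1-\alpha})\,dm$, by \eqref{eq:ftc} and \eqref{eq:estimate}. The same is true of $U$. It thus suffices to prove $V(m_0,\cdot)=U(m_0,\cdot)$ when $m_0$ has a density vanishing near $0$. Take $\delta>0$ so small that $m_0$ is carried by $(\delta,\infty)$, and set
\[
\omega=\sup_{m,x}\Big|\vd V(m,x,\delta)\Big| .
\]

\step2 \emph{The flow of $V$.}
Given $m\in C([0,\infty);L^1(\delta,\infty))$ with values in $\s P$, put
\[
w(t)=\big(V_x(m(t),\cdot),m(t)\big)\in\s K_0,\qquad b=\bq(w).
\]
Send $m$ to the flow from $m_0$ with drift $b$, absorbed at $\delta$ instead of $0$. Lemma \ref{lem:fp} applies to this flow after a translation. By \eqref{eq:Vlip} and Lemmas \ref{lem:N} and \ref{lem:fp}(3) with $k=0$, the map is a contraction in $|\cdot|_{\infty,\lambda}$ for large $\lambda$. From now on $m$ is its fixed point, $w$ and $b$ are as above, and $\ell$ is the mass absorbed at $\delta$.

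\step3 \emph{The Hamilton--Jacobi equation holds approximately.}
Let $\hat u(t,x)=V(m(t),x)$. By \eqref{eq:Vlip}, $\hat u-V(0,\cdot)$ is bounded and continuous with values in $Y$. Fix $x>0$ and define
\[
\Gamma(t,x)=\hat u(t,x)+\int_0^t\big(\nu\hat u_{xx}+\bh(w)-r\hat u\big)(s,x)\,ds .
\]
We claim that
\begin{equation}\label{eq:Gamma}
|\Gamma(t,x)-\Gamma(s,x)|\le\omega\,\big(\ell(t)-\ell(s)\big),\qquad0\le s\le t .
\end{equation}
Fix $s$, and let $f^t$ be the function in \eqref{eq:ftc} for the pair $m(s),m(t)$. By \eqref{eq:ito},
\[
\hat u(t,x)-\hat u(s,x)=\int_s^t\ip{\nu (f^t)''-b(t')(f^t)'}{m(t')}dt'-f^t(\delta)\big(\ell(t)-\ell(s)\big),
\]
and $|f^t(\delta)|\le\omega$. As $t\downarrow s$, the functions $f^t$ stay bounded in $W^{2,\infty}(\delta,\infty)$ and tend pointwise to $f^s=\vd V(m(s),x,\cdot)$. Their first two derivatives therefore converge weakly-$*$ in $L^\infty(\delta,\infty)$. Since $m$ and $bm$ are continuous in $L^1$, the integral equals
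\[
(t-s)\ip{\nu (f^s)''-b(s)(f^s)'}{m(s)}+o(t-s).
\]
The master equation at $m(s)$ now gives \eqref{eq:Gamma} up to an error $o(t-s)$. So the continuous functions $\pm\Gamma(\cdot,x)-\omega\ell$ have nonpositive upper right Dini derivatives everywhere. They are thus nonincreasing, which proves \eqref{eq:Gamma}.

Let a superscript $\vartheta$ denote the average over $[t,t+\vartheta]$. Then $\hat u^\vartheta$ is bounded, vanishes at $x=0$, and is a classical solution of
\[
\hat u^\vartheta_t+\nu\hat u^\vartheta_{xx}+\bh(w)^\vartheta-r\hat u^\vartheta=g,\qquad g(t,x)=\frac{\Gamma(t+\vartheta,x)-\Gamma(t,x)}\vartheta .
\]
By \eqref{eq:Gamma}, $g$ is bounded and $\int_0^\infty\sup_x|g|\,dt\le\omega$. Duhamel's formula gives $\hat u^\vartheta-\s B\big(\bh(w)^\vartheta\big)=-\s Bg$. We estimate the right side by \eqref{eq:heat} and let $\vartheta\to0$ to obtain
\begin{equation}\label{eq:error1}
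\|\hat u(0)-\s B\bh(w)(0)\|_0\le\omega,\qquad\int_0^\infty\|\hat u_x(t)-\partial_x\s B\bh(w)(t)\|_0\,dt\le C\omega .
\end{equation}
Here and below, $C$ does not depend on $\delta$.

\step4 \emph{The Fokker--Planck equation holds approximately.}
Let $\tilde m$ be the flow from $m_0$ with the same drift $b$, absorbed at $0$. Then $\tilde m(t)-m(t)$ is the distribution of the players who have reached $\delta$ but not yet $0$. Since $b\ge0$, the time from the first of these events to the second is stochastically dominated by the hitting time $T$ of $-\delta$ by $\sigma W$. Hence, in total variation,
\[
|\tilde m-m|_{1,r/2}\le\E\int_0^Te^{-rt/2}dt=\frac2r\big(1-e^{-\delta\sqrt r/\sigma}\big)\le C\delta .
\]
As $\tilde m$ satisfies \eqref{eq:fp}, it follows that
\begin{equation}\label{eq:error2}
|m-S_t^*m_0-\s F(bm)|_{1,r/2}=|m-\tilde m-\s F(b(m-\tilde m))|_{1,r/2}\le C\delta .
\end{equation}

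\step5 \emph{Conclusion.}
Estimates \eqref{eq:error1} and \eqref{eq:error2} bound the two components of $w-Jm_0-\s GN(w)$ in $L^1_{r/2}(E_0)$. By \eqref{eq:stability} with $k=0$ and $p=1$, we have $|w-v[m_0]|_{1,r/2}\le C(\omega+\delta)$. Therefore
\[
\|V(m_0,\cdot)-U(m_0,\cdot)\|_0\le\omega+\int_0^\infty e^{-rt}\|\bh(w(t))-\bh(v[m_0](t))\|_0\,dt\le C(\omega+\delta).
\]
By \eqref{eq:bc}, the right side tends to zero with $\delta$.
\end{proof}

\subsection{The boundary conditions cannot be omitted}\label{sec:examples}
The proof of Theorem \ref{thm:main} is complete. We finish by showing that \eqref{eq:estimate} together with only one half of \eqref{eq:bc} does not determine the solution.

\begin{example}[Unbounded solutions]
Let $V(m,x)=A\sinh(x\sqrt{r/\nu})$ with $A\sqrt{r/\nu}\ge P(0)$. Then $V_x\ge P(0)$, so $h$, $q$ and $Q^*$ all vanish. Since $\nu V_{xx}=rV$ and $\vd V=0$, this is a classical solution satisfying \eqref{eq:estimate} and the second half of \eqref{eq:bc}.
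\end{example}

\begin{example}[A reflected population]
Let $\epsilon>0$. Keep $\s B$ as it is, but define $J$ and $\s F$ with the Neumann semigroup, and define flows with the diffusion reflected at $0$. The first estimate of Lemma \ref{lem:heat} holds equally for even extensions. Lemma \ref{lem:fp} holds with $\ell=0$ and with \eqref{eq:ito} restricted to $f'(0)=0$, which suffices for Lemma \ref{lem:generator}. The arguments of Sections \ref{sec:fb}, \ref{sec:lin} and \ref{sec:existence} are then unchanged, except that $J\delta_y$ no longer tends to zero with $y$. They produce a bounded classical solution $\tilde U$ satisfying \eqref{eq:estimate}.

To see that $\tilde U\ne U$, start from $m_0=\delta_y$ and let $\tilde u$ be the corresponding value function. The mass remains equal to one, so $z(t)\ge\epsilon\min_Rq>0$. The function $u^0=U(0,\cdot)$ is a stationary solution of the first equation of \eqref{eq:mfg} with $z=0$. Since $h_z<0$ on $R$, the difference $\phi=u^0-\tilde u$ satisfies
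\[
\phi_t+\nu\phi_{xx}-b\phi_x-r\phi\le-c_0,\qquad\phi(t,0)=0,
\]
with $0\le b\le\eta$ and with $c_0>0$ independent of $y$. Let $\gamma>0$ solve $\nu\gamma^2+\eta\gamma=r$. The maximum principle gives
\[
U(0,x)-\tilde U(\delta_y,x)\ge\frac{c_0}r\,(1-e^{-\gamma x})\qquad\text{for all }y>0 .
\]
On the other hand, $U(\delta_y,x)\to U(0,x)$ as $y\to0$, by \eqref{eq:bc}. Hence $\tilde U\ne U$.
\end{example}

\end{document}
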